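\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\boldmath On Radiation Zeros for Leptoquarks of Arbitrary Spin\\
and Electromagnetic Structure Produced in $ep$ Collisions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
We show that leptoquarks can be identified by the radiative amplitude zero
(RAZ) without assuming Yang--Mills couplings. For a vector leptoquark produced
with a photon, a simple weight in the decay angles cancels all four anomalous
moments at every photon energy and restores the exact double zero. For any
integer spin $J\ge1$ and any electromagnetic structure, the highest azimuthal
harmonic of the decay keeps an exact zero. The unweighted cross section can do
so if and only if the first $J+1$ multipole couplings take special values.
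Together with $Z$ and $W$ emission, the method separates all scalar and vector
leptoquark types and chiralities with one unpolarized beam, independently of
the parton densities. The results are analytical and hold at lowest order for
narrow resonances.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction.}

In papers \cite{I1,I2} Ilyin et al.\ suggested reading the charge of a
leptoquark (LQ) from the photon angular distribution in
$$ e^\pm+p\to\gamma+LQ+X. $$
The parton cross section contains the factor $(Q_eu-Q_qt)^2$, where $Q_e$ and
$Q_q$ are the charges of the colliding lepton and quark. It therefore has a
radiative amplitude zero (RAZ) \cite{MSS} if $Q_eQ_q>0$.

The method of Ref.~\cite{I2} has three limitations. An anomalous magnetic
moment of a vector LQ fills the zero \cite{I3}. Only 8 of the 18 combinations
of LQ state and electron chirality in the classification \cite{BRW} have a
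zero at all. Finally, $S_1$ cannot be told from $S_3^0$, nor $U_1$ from
$U_3^0$.

Later work treated soft photons and a finite width \cite{HS}, and simulated
the reaction at HERA, LHeC and FCC-he \cite{BDK}. The limitations remained.
In Ref.~\cite{BDK} the charges without a zero are left to an $e\gamma$
collider, and jet charges are needed to remove a degenerate isospin partner
which would hide the dip. The general radiation theorem \cite{BBK} covers only
spins $\le1$ with gauge-theory couplings. Other identification methods use
beam polarization or both lepton charges \cite{pol}.

In this paper we use the decay angles of the LQ to overcome these limitations.
We construct a weighted cross section for vector LQ which is proportional to
$(Q_eu-Q_qt)^2$ and contains no anomalous coupling, Eq.~(\ref{eq:main}). For
every spin we find the zero which no electromagnetic structure can fill,
Eq.~(\ref{eq:top}), and the exact condition for the ordinary zero,
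Eq.~(\ref{eq:iff}). We then extend the analysis to $Z$ and $W$ emission and
separate all 18 combinations.

Several ingredients are known. Baur, Han and Ohnemus \cite{BHO} observed that
two helicity amplitudes of $WZ$ production have an exact zero, protected from
anomalous couplings by angular momentum conservation. Our
Eq.~(\ref{eq:extreme}) is their argument for general spin. Azimuthal decay
harmonics have been used to {\it measure} anomalous couplings \cite{PRW},
while we use them to cancel these couplings. Projection on functions of the
production angle was applied to $W\gamma$ events in Ref.~\cite{PP}. For higher
spins we use the on-shell vertices of Ref.~\cite{AHH}.

\section{Calculation framework}

We consider the subprocess
\begin{equation}
e(p_1)+q(p_2)\to B(k)+LQ(P),\qquad LQ\to e+q,
\end{equation}
where $B=\gamma,Z,W$ has mass $m_B$, and the LQ has mass $M$ and integer spin
$J$. As in Ref.~\cite{I2}, the fermions are massless and belong to the first
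generation, and the coupling $\lambda$ involves one lepton chirality. We work
at lowest order in $\lambda$ and in the gauge couplings. Resonances are
narrow, and $\hat s-M^2\gg M\Gamma$, so that a cut on the electron--jet mass
removes radiation from the decay. Below, ``exact'' means that no further
expansion is made in energies, masses or anomalous couplings.

The incoming quark or antiquark is described by a spinor $\bar v_2$, with
charge conjugation understood where necessary. The fermion--LQ vertex is
$\lambda\bar v_2u_1$ for $J=0$, and
\begin{equation}
\lambda M^{1-J}\,\varepsilon^*_{\mu_1\ldots\mu_J}\,
j^{\mu_1}p_1^{\mu_2}\cdots p_1^{\mu_J},\qquad j^\mu=\bar v_2\gamma^\mu u_1,
\label{eq:vertex}
\end{equation}
for $J\ge1$. Put $\hat s=(p_1+p_2)^2$, $t=(p_1-k)^2$ and $u=(p_2-k)^2$.
Omitting overall coupling constants, the amplitude is
\begin{equation}
{\cal M}=g_e\frac{N_t}{t}-g_q\frac{N_u}{u}
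+j^{\mu_1}p_1^{\mu_2}\cdots p_1^{\mu_J}X_{\mu_1\ldots\mu_J}.
\label{eq:amp}
\end{equation}
For $J=0$ the last term is $\bar v_2u_1X$. Here $g_e$ and $g_q$ are the
couplings of $B$ to the incoming particles, equal to $Q_e$ and $Q_q$ for the
photon. If $n$ is the conjugate polarization vector of $B$, then for $J=1$
\begin{equation}
N_t=\bar v_2\slashed\varepsilon^*(\slashed p_1-\slashed k)\slashed n u_1,
\qquad
N_u=\bar v_2\slashed n(\slashed k-\slashed p_2)\slashed\varepsilon^*u_1.
\label{eq:N}
\end{equation}
For $J=0$ the factor $\slashed\varepsilon^*$ is absent.

The tensor $X$ is built from $k$, $P$ and the final polarizations, and is
otherwise arbitrary. It collects the diagrams in which the two fermions
annihilate at the vertex (\ref{eq:vertex}). These include all multipole
moments and form factors of the LQ, and its isospin partners in the $s$
channel. Contact terms with fewer powers of $p_1$ are also included, because
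$p_1\cdot(k+P)=\hat s/2$. By ``arbitrary structure'' we mean arbitrary $X$.

In the parton CMS we direct the $z$ axis along $\vec k$. The incoming electron
has polar angle $\theta$ and azimuth zero. We write
\begin{equation}
a=\cos^2\frac\theta2,\quad b=\sin^2\frac\theta2,\quad
\eta=\frac{M^2}{\hat s},\quad \Delta=\hat s-M^2,\quad D=Q_ea-Q_qb.
\end{equation}
For a photon $t=-\Delta b$ and $u=-\Delta a$, so that $Q_eu-Q_qt=-\Delta D$.
The LQ charge is $Q=Q_e+Q_q$.

Let $h$ and $m$ be the spin projections of $B$ and of the LQ on the $z$ axis.
The conjugate polarization vectors for projection $\pm1$ are
$n_\pm=(0,1,\mp i,0)/\sqrt2$. For $m=\pm J$ the LQ polarization is the $J$-th
tensor power of $n_\pm$. Since $n_\pm\cdot k=0$, both numerators (\ref{eq:N})
are then multiplied by $(n_\pm\cdot p_1/M)^{J-1}\propto(ab)^{(J-1)/2}$.

We take a right-handed electron. The left-handed case follows by reflection in
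the $xz$ plane, which leaves all our weights unchanged. For $J\ge1$ the Weyl
spinors are $\chi_1=\hat s^{1/4}(\sqrt a,\sqrt b)^T$ and
$\chi_2=\hat s^{1/4}(-\sqrt b,\sqrt a)^T$, and
$$
\bar v_2\slashed p\slashed q\slashed r u_1=
\chi_2^\dagger(p^0-\vec p\cdot\vec\sigma)(q^0+\vec q\cdot\vec\sigma)
(r^0-\vec r\cdot\vec\sigma)\chi_1 .
$$
The current has $j^0=0$, $j^3\propto\sqrt{ab}$, $n_+\cdot j\propto a$ and
$n_-\cdot j\propto b$. For a photon the middle matrices in $N_t$ and $N_u$ are
$$
\sqrt{\hat s}\begin{pmatrix}\eta-b&\sqrt{ab}\\ \sqrt{ab}&b\end{pmatrix},
\qquad
\sqrt{\hat s}\begin{pmatrix}a-\eta&\sqrt{ab}\\ \sqrt{ab}&-a\end{pmatrix}.
$$
Each pair of transverse polarizations selects one matrix element. In units of
$2\hat s\sqrt{ab}$ we find for $J=1$
\begin{equation}
\begin{array}{c|cccc}
(h,m)&(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
N_t&a&-b&-b&\eta-b\\
N_u&a&-b&a-\eta&a
\end{array}
\label{eq:num}
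\end{equation}
The first two columns use only the off-diagonal elements, so they hold for any
$m_B$. For $J=0$ the spinor $\chi_2$ is replaced by $\chi_1$. The Dirac
equation and $n_\pm\cdot p_2=-n_\pm\cdot p_1$ then give, for any $m_B$,
\begin{equation}
N_t=N_u=\bar v_2(2n_\pm\cdot p_1-\slashed k\slashed n_\pm)u_1
=-\sqrt{2\hat sab}\,(P^0\mp P^3).
\label{eq:scalar}
\end{equation}

Under rotations about $z$ the tensor $X$ has weight $h+m$. A tensor of rank
$J$ has no components of weight $\pm(J+1)$. Hence $X$ drops out of the two
extreme amplitudes, and for every $J\ge0$
\begin{equation}
{\cal M}_{\pm,\pm J}=N_\pm\Bigl(\frac{g_e}{t}-\frac{g_q}{u}\Bigr),
\qquad N_+N_-^*\propto(ab)^{J+1}.
\label{eq:extreme}
\end{equation}
The coefficient in the last relation is real, nonzero and independent of
$\theta$.

Finally we describe the decay. Let $(\vartheta,\varphi)$ be the angles of the
outgoing electron in the LQ rest frame, reached by a boost along $z$. Put
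$a'=\cos^2(\vartheta/2)$ and $b'=1-a'$. For $J\ge1$ the decay amplitudes $d_m$
are the conjugates of (\ref{eq:vertex}). They are proportional to
$e^{im\varphi}$, and
$$
(d_J,\;d_{-J})=\binom{2J}{J-1}^{1/2}(a'b')^{(J-1)/2}
\bigl(a'e^{iJ\varphi},\;-b'e^{-iJ\varphi}\bigr).
$$
For $J=1$ we also have $|d_0|^2=2a'b'$. Given production amplitudes $A_{hm}$
and a weight $w(\vartheta,\varphi)$, define
$$
\rho_{mm'}=\sum_hA_{hm}A^*_{hm'},\qquad
\ab{w}=\frac{2J+1}{4\pi}\int d\cos\vartheta\,d\varphi\;
w\sum_{m,m'}\rho_{mm'}d_md^*_{m'} .
$$
Using $\int_0^1a'^pb'^q\,da'=p!\,q!/(p+q+1)!$ we obtain
\begin{equation}
\ab{\cos2J\varphi}=-\frac{J}{J+1}\re\rho_{J,-J},\qquad
\ab{\cos\vartheta}\big|_{J=1}=\frac12(\rho_{++}-\rho_{--}).
\label{eq:mom}
\end{equation}
We denote by $\hat\sigma[w]$ the cross section in which every event is counted
with weight $w$.

\section{Analytical results and RAZ analysis}

In this section $B$ is the photon. First we take a vector LQ and add to the
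Yang--Mills Lagrangian the anomalous terms \cite{HPZH}
\begin{equation}
ie\,\Phi^\dagger_\mu\Phi_\nu(c_1F^{\mu\nu}+c_2\tilde F^{\mu\nu})
+\frac{ie}{M^2}\Phi^\dagger_{\rho\mu}\Phi^\mu{}_\nu
(c_3F^{\nu\rho}+c_4\tilde F^{\nu\rho}).
\label{eq:anom}
\end{equation}
Here $\Phi_{\mu\nu}$ is the LQ field strength. The four real constants
describe arbitrary electric and magnetic dipole and quadrupole moments. The
parameter $\kappa$ of Refs.~\cite{I1,I2,I3} corresponds to $c_1$.

Like the Yang--Mills vertex, each term of (\ref{eq:anom}) has a factor $i$ and
an odd number of derivatives. All these vertices are therefore real tensors
times one common phase. For $n\to k$ the Yang--Mills contribution to
(\ref{eq:amp}) must cancel the value $-Q\,\varepsilon^*\cdot j$ of the first
two terms, which fixes this phase. Thus
$X_\mu=\Gamma_{\mu\nu\rho}n^\nu\varepsilon^{*\rho}$ with a real tensor
$\Gamma$.

For $h=-m=\pm1$ only $j^3$ contributes. Invariance under rotations about $z$
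gives $\Gamma_{3il}=\gamma_1\delta_{il}+\gamma_2\epsilon_{il}$ for transverse
$i,l$, with real $\gamma_{1,2}$ depending only on $\hat s$. The last term of
(\ref{eq:amp}) is then a real multiple of $(\gamma_1\pm i\gamma_2)\sqrt{ab}$.
Writing ${\cal M}=-(2\hat s/\Delta)A$ and using (\ref{eq:num}) and $a+b=1$, we
get
\begin{align}
A_{++}&=D\sqrt{a/b},& A_{+-}&=-\eta D\sqrt{b/a}+\beta\sqrt{ab},\nonumber\\
A_{--}&=-D\sqrt{b/a},& A_{-+}&=\eta D\sqrt{a/b}+\beta^*\sqrt{ab}.
\label{eq:A}
\end{align}
The complex number $\beta$ is the sum of the contribution of $X$ and a
remainder $-Q(1-\eta)$ from the first two terms of (\ref{eq:amp}). As a check,
for real $\beta$ these expressions have the form of the $M_Z\to0$ limit of
Eqs.~(13), (14) and (25) of Ref.~\cite{BHO}, up to phase conventions.

From (\ref{eq:A}) and $a-b=\cos\theta$ it follows that
\begin{align}
\rho_{++}-\rho_{--}&=(1+\eta^2)D^2\,\frac{\cos\theta}{ab}+2\eta D\,\re\beta,
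\nonumber\\
\re\rho_{+-}&=-2\eta D^2+\cos\theta\,D\,\re\beta .
\end{align}
The terms $|\beta|^2$ have cancelled, and the longitudinal amplitudes do not
appear. The remaining unknown $\re\beta$ is eliminated by the weight
\begin{equation}
w_\gamma=\cos\theta\cos\vartheta+\frac{2M^2}{\hat s}\cos2\varphi .
\label{eq:w}
\end{equation}
Indeed, by (\ref{eq:mom}) and $4ab=\sin^2\theta$,
$$
\ab{w_\gamma}=\frac{\cos\theta}{2}(\rho_{++}-\rho_{--})-\eta\,\re\rho_{+-}
=2D^2\,\frac{\cos^2\theta+\eta^2}{\sin^2\theta}.
$$
Couplings, spin average, flux and phase space supply the factor
$e^2\lambda^2\cdot\frac14(2\hat s/\Delta)^2\cdot\Delta/(32\pi\hat s^2)
=\alpha\lambda^2/(8\Delta)$. With Br the branching ratio of the electron mode,
the result is
\begin{equation}
\boxed{\;
\frac{d\hat\sigma[w_\gamma]}{d\cos\theta}
=\frac{\alpha\lambda^2\,\mathrm{Br}}{4(\hat s-M^2)^3}\;
\frac{\cos^2\theta+M^4/\hat s^2}{\sin^2\theta}\;(Q_eu-Q_qt)^2 \;}
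\label{eq:main}
\end{equation}
{\it for all values of $c_1,\ldots,c_4$ and all photon energies.} The
kinematical factor is strictly positive, so the only zero is the double zero
at $\cos\theta=(Q_q-Q_e)/Q$.

The weight retains a substantial part of the signal. Dividing (\ref{eq:main})
by the unweighted Yang--Mills cross section \cite{I1,BDK} gives
$(\cos^2\theta+\eta^2)/[(1+\eta)^2+(1-\eta)^2\cos^2\theta]$. At the
quasi-resonant peak $\eta\to1$ this lies between $1/4$ and $1/2$.

Equation (\ref{eq:main}) also holds for complex form factors if the
three-boson vertex conserves parity. In that case $\gamma_2=0$, so $\beta^*$
is replaced by $\beta$ in (\ref{eq:A}), and the subsequent steps are
unchanged. Up to normalization, (\ref{eq:main}) applies to
$q\bar q'\to W\gamma$ as well.

\medskip
Next we take any $J\ge1$ and leave $X$ completely arbitrary. In
$$
\rho_{J,-J}=A_{+,J}A^*_{+,-J}+A_{-,J}A^*_{-,-J}
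$$
each product contains one of the extreme amplitudes (\ref{eq:extreme}). Up to
angle-independent factors these equal $(ab)^{(J-1)/2}D\sqrt{a/b}$ and
$(ab)^{(J-1)/2}D\sqrt{b/a}$.

Consider the term with $X$ in $A_{+,-J}$. It has weight $1-J$, so $J-1$ of the
vectors $j,p_1,\ldots,p_1$ are contracted with $n_-$, and the remaining one
enters through its $0$ or $3$ component. This gives a combination of
$(ab)^{J/2}$ and, for $J\ge2$, of $b(ab)^{(J-2)/2}$ and
$b(ab)^{(J-2)/2}\cos\theta$. Together with (\ref{eq:num}) this shows that
$A_{+,-J}$ is $(ab)^{(J-1)/2}\sqrt{b/a}$ times a linear function of
$\cos\theta$. The same holds for $A_{-,J}$ with $a\leftrightarrow b$. Hence
\begin{equation}
\frac{d\hat\sigma[\cos2J\varphi]}{d\cos\theta}
=\sin^{2J-2}\theta\;(Q_eu-Q_qt)\,
\bigl[\ell_0(\hat s)+\ell_1(\hat s)\cos\theta\bigr].
\label{eq:top}
\end{equation}
The whole structure of the LQ is contained in $\ell_0$ and $\ell_1$. They do
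not vanish identically, since for $\Delta\to0$ the soft-photon theorem
\cite{Low} makes the bracket proportional to $D$. So {\it the structure of the
LQ can split the double zero of this harmonic, but one zero always stays at
the RAZ angle.}

No other element of $\rho$ has this property. Any real weight defines a
Hermitian form, $\ab{w}=\sum w_{mm'}\rho_{mm'}$. Suppose that it vanishes at
the RAZ angle for every $X$. The tensor $jp_1\cdots p_1$ has a nonzero
component of each weight from $-J$ to $J$. Hence the amplitudes $A_{+,m}$ with
$m<J$ and $A_{-,m}$ with $m>-J$ take arbitrary independent values. This forces
$w_{mm'}=0$ if $m,m'<J$ or if $m,m'>-J$. Only $w_{J,-J}$ and its conjugate
remain.

\medskip
Finally we ask when the {\it unweighted} cross section has a RAZ, for $J\ge1$
and $Q_eQ_q>0$. Here we admit any tree amplitude. By this we mean a rational
function whose only poles are simple poles at $t=0$, $u=0$ and $\Delta=0$,
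with residues given by the on-shell vertices of the two fermions and of a
single LQ. Polynomial contact terms are arbitrary.

We use spinors with $\ab{il}[li]=2p_i\cdot p_l$ and represent the LQ spin
state by a polynomial of degree $2J$ in an auxiliary spinor $\zeta$. The
question is symmetric in the two fermions, so in this argument we give the
label 1 to the left-handed one and call the charges $Q_1$, $Q_2$. Up to a
constant, the vertex (\ref{eq:vertex}) is
$$
\psi=\ab{1\zeta}^{J+1}\ab{2\zeta}^{J-1}/\ab{12}^J .
$$
Put $\Omega=[k1]\ab{1\zeta}+[k2]\ab{2\zeta}$. At $\Delta=0$ it vanishes for
$\zeta=|k\rangle$, so there $\Omega=x_\gamma\ab{k\zeta}$ for some $x_\gamma$.
Setting $\zeta=|1\rangle$ gives
\begin{equation}
x_\gamma\ab{1k}\ab{2k}=-\ab{12}\,u .
\label{eq:x}
\end{equation}

According to Ref.~\cite{AHH}, the general on-shell vertex of a
positive-helicity photon with a particle of spin $J$ acts, up to
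normalization, as
$$
\psi\;\to\;x_\gamma\Bigl(Q\psi+\sum_{l=1}^{2J}\kappa_l\psi_l\Bigr),\qquad
\psi_l=\Omega^l\,\partial_k^{\,l}\psi .
$$
Here $\partial_k$ is the derivative with respect to $\zeta$ in the direction
$|k\rangle$. The complex constants $\kappa_l$ parametrize the multipole
moments. The case $\kappa_l=0$ for all $l$ is called minimal in
Ref.~\cite{AHH}, and for $J=1$ it is the Yang--Mills coupling. Negative
helicity is treated by exchanging the two kinds of brackets and the two
fermions, with $\kappa_l\to\kappa_l^*$.

We shall show that {\it a tree amplitude with a RAZ for all polarizations and
energies exists if and only if}
\begin{equation}
\kappa_1=\kappa_2=\cdots=\kappa_{J+1}=0 .
\label{eq:iff}
\end{equation}

Start with the minimal coupling. The photon--fermion vertex is nonzero only on
the branch $\ab{ik}=0$ of the corresponding pole. There the internal fermion
has the same spinor $|i\rangle$ as the external one, so $\psi$ is unchanged.
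The minimal LQ vertex also leaves $\psi$ unchanged. All three residues are
therefore those of $\psi$ times the soft factor
$\ab{12}(Q_1u-Q_2t)/(\Delta\ab{1k}\ab{2k})$. For $J\ge2$ this product has a
spurious pole at $\ab{12}=0$. We remove it by defining
\begin{gather}
{\cal M}_0=\frac{Q_1u-Q_2t}{\Delta\ab{1k}\ab{2k}}\,\ab{1\zeta}^2\,Y^{J-1},
\label{eq:M0}\\
Y=\frac{\ab{1\zeta}\ab{2\zeta}+M^{-6}\Delta\ab{1k}\ab{2k}\,\Omega^2}{\ab{12}}.
\nonumber
\end{gather}
The second term of $Y$ vanishes on each physical pole, so the residues are
intact. Modulo $\ab{12}$ we have $\Delta=-M^2$ and, by the Schouten identity,
$\ab{ik}\Omega=\Delta\ab{i\zeta}$ for $i=1,2$. The numerator of $Y$ then
reduces to $\ab{1\zeta}\ab{2\zeta}(1+\Delta^3/M^6)=0$. Thus $Y$ is a
polynomial, and ${\cal M}_0$ is a tree amplitude with a RAZ.

Now let $l\ge J+2$. The derivatives must act on both factors of $\psi$, so
every term of $\psi_l$ contains $\ab{1k}\ab{2k}$. At $\Delta=0$ we may use
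(\ref{eq:x}) and $1/\ab{12}=[21]/M^2$ to write $x_\gamma\psi_l=uR_l$ with a
polynomial $R_l$. At this pole we also have $Q_1u-Q_2t=Qu$. Adding to
${\cal M}_0$ a suitable multiple of $\kappa_l(Q_1u-Q_2t)R_l/\Delta$ therefore
supplies the required residue and keeps the zero. This proves that
(\ref{eq:iff}) is sufficient.

Conversely, any tree amplitude has the form ${\cal M}_0+R/\Delta$. Here $R$ is
a polynomial which at $\Delta=0$ is a nonzero multiple of
$x_\gamma\sum_l\kappa_l\psi_l$. If there is a RAZ, then $R$ vanishes on it.
Consider the family
$$
|k\rangle=|2\rangle+\epsilon Q_2|1\rangle,\qquad
|k]=|1]+\epsilon Q_1|2],\qquad \hat s=\frac{M^2}{1-\epsilon Q}.
$$
It has $t=-\epsilon Q_1\hat s$ and $u=-\epsilon Q_2\hat s$. For
$0<\epsilon Q<1$ these are the invariants of a physical point on the zero. The
Gram matrix of $p_1,p_2,k$ is nondegenerate, so the two configurations are
related by a complex Lorentz transformation and rescalings of the spinors.
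Hence $R=0$ for these $\epsilon$, and by continuity at $\epsilon=0$.

At $\epsilon=0$ we have $\Delta=0$, $\Omega=[12]\ab{2\zeta}$ and
$x_\gamma=[12]\ne0$. For $l\le J+1$ the polynomial $\psi_l$ is a nonzero
multiple of $\ab{1\zeta}^{J+1-l}\ab{2\zeta}^{J-1+l}$, and for larger $l$ it
vanishes. These monomials are linearly independent, which proves that
(\ref{eq:iff}) is necessary.

For $J=1$ condition (\ref{eq:iff}) is the Yang--Mills condition of
Refs.~\cite{I1,I2}. For $J=2$ it fixes the dipole, quadrupole and octupole
couplings and leaves the hexadecapole free. The zero in (\ref{eq:top})
requires none of these conditions.

\section{Identification of leptoquarks}

Let now $B$ be a $Z$ or a $W$ which decays into two massless fermions, and let
$\varphi_B$ be the azimuth of either of them about $z$. We use the weight
$$
w_B=\cos(2\varphi_B+2J\varphi).
$$
It is unchanged by $\varphi_B\to\varphi_B+\pi$, so the two fermions need not
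be distinguished. The state $(h,m)$ decays with the phase
$e^{ih\varphi_B+im\varphi}$. Hence $w_B$ selects only the product
${\cal M}_{+,J}{\cal M}^*_{-,-J}$. By (\ref{eq:mom}) its coefficient is
$J/(2J+2)$ for $J\ge1$ and $-1/2$ for $J=0$, for either chirality of the decay
products. Equation (\ref{eq:extreme}) then gives
\begin{equation}
\frac{d\hat\sigma[w_B]}{d\cos\theta}
=C_J(\hat s)\,\sin^{2J+2}\theta\;\frac{(u-rt)^2}{t^2u^2},
\qquad r=\frac{g_q}{g_e}.
\label{eq:ZW}
\end{equation}
The signs in (\ref{eq:num}) and (\ref{eq:scalar}) show that $C_J<0$. This
double zero is exact for every spin, every structure and finite $m_B$.

With $\Sigma=\hat s-M^2-m_B^2$ and $\Lambda^2=\Sigma^2-4M^2m_B^2$ we have
$t=-\frac12(\Sigma-\Lambda\cos\theta)$ and
$u=-\frac12(\Sigma+\Lambda\cos\theta)$. The zero therefore lies at
\begin{equation}
\cos\theta=\frac{r-1}{r+1}\,\frac{\Sigma}{\Lambda}.
\end{equation}
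It is inside the physical region if $r>0$ and $\Sigma>(1+r)Mm_B/\sqrt r$.

We apply these formulas to the scalars and vectors of Ref.~\cite{BRW}, in the
notation of Ref.~\cite{I2}, with an $e^-$ beam. The spin is taken as known
from the decay distribution at the resonance peak. For photon and $Z$ emission
\begin{equation}
r_\gamma=-Q_q,\qquad
r_Z=\frac{T_3-T_3^e-Q_q\sin^2\theta_W}{T_3^e+\sin^2\theta_W},
\end{equation}
where $T_3$ and $T_3^e$ are the isospin projections of the LQ and of the
electron. The values are listed in Table~\ref{tab}. The ratio $r_\gamma$ fixes
the column, and $r_Z$ then fixes the chirality.

Only the left-handed pairs $(S_1,S_3^0)$ and $(U_1,U_3^0)$ remain. They are
produced with a $W^-$ from $e^-d$ and $e^-\bar u$, respectively. Both incoming
particles are lower members of isodoublets, and the emission raises one of
them. So $g_e$ and $g_q$ are proportional to the Clebsch--Gordan coefficients
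of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ in the LQ
state. Therefore
\begin{equation}
r_W=+1\quad\mbox{for }S_3^0,\,U_3^0,\qquad\quad
r_W=-1\quad\mbox{for }S_1,\,U_1 .
\end{equation}
The triplets have an exact zero at $\theta=90^\circ$ at every energy, whatever
the masses of their partners. The singlets have none. In total, 14 of the 18
combinations have a physical zero in $\gamma$, $Z$ or $W$ emission. The
exceptions are $S_1$ and $U_1$ with either chirality.

The ratio $r$ can be measured even if the zero is unphysical or outside the
acceptance. The distributions (\ref{eq:main}) and (\ref{eq:ZW}) have the form
$K(\hat s,\theta)(u-rt)^2$ with known $K$, up to a positive constant. By
(\ref{eq:extreme}), so does the unweighted photon distribution for $J=0$. The
functions
$$
f_0=Ku^2,\qquad f_1=-2Kut,\qquad f_2=Kt^2
$$
are linearly independent on any angular interval, because $t/u$ is not
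constant. Choose such an interval away from the beams, and let
$G_{kl}(\hat s)=\int f_kf_l\,d\cos\theta$ be their Gram matrix.

Give each event in this interval the additional weight
$\sum_l(G^{-1})_{kl}f_l$, and integrate over any window of the parton momentum
fraction above threshold. The resulting proton cross sections are
\begin{equation}
\mu_k=\sum_i\omega_i\,r_i^k,\qquad k=0,1,2.
\end{equation}
The sum runs over the LQ states under the mass peak. The numbers $\omega_i>0$
contain $\lambda^2$, the branching ratios and the parton densities, and they
do not depend on $k$. For a single state all of these cancel in
$r=\mu_1/\mu_0$.

Cuts on the decay angles are handled in the same way. The decay distribution
is a finite sum of spherical harmonics, which stay independent on any open
set. Each weight can therefore be replaced by one with the same integral which
vanishes outside the accepted region.

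It remains to treat two degenerate members of a multiplet. They are recognized
by $\mu_0\mu_2-\mu_1^2=\omega_1\omega_2(r_1-r_2)^2>0$, and they obey the null
relation
\begin{equation}
\mu_2-(r_1+r_2)\mu_1+r_1r_2\,\mu_0=0 .
\label{eq:null}
\end{equation}
For each spin, only two multiplets have two members coupled to the electron.
For scalars the values of $r_Z$ are $(-1.28,\,1.57)$ for $S_3$ and
$(-1.51,\,1.84)$ for the right-handed $R_2$. For vectors they are
$(-1.57,\,1.28)$ for $U_3$ and $(-1.84,\,1.51)$ for the right-handed $V_2$.

Take $r_1,r_2$ in (\ref{eq:null}) to be the doublet values. The left-hand side
equals $\sum_i\omega_i(r-r_1)(r-r_2)|_{r=r_i}$, summed over the states
actually present. In both cases the triplet values lie strictly between the
doublet values. So this quantity is zero for the doublet and negative for the
triplet, for any parton densities. No jet charge is needed.

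\section*{Conclusions}

The RAZ can be used to identify leptoquarks whatever their electromagnetic
moments. For vector LQ the weight (\ref{eq:w}) restores the double zero and
removes all four anomalous couplings from the cross section. For every integer
spin $J\ge1$ the harmonic $\cos2J\varphi$ keeps the zero for arbitrary
structure. The unweighted zero, in contrast, is possible precisely under
condition (\ref{eq:iff}).

With $Z$ and $W$ emission, angular shapes from one unpolarized beam
distinguish all scalar and vector LQ types and chiralities. This includes the
pairs $(S_1,S_3^0)$ and $(U_1,U_3^0)$ left open in Ref.~\cite{I2}, the
channels without a photon zero, and degenerate multiplets.

These statements concern lowest-order signal distributions. We have not
computed QCD corrections, backgrounds or detector effects, and we quote no
mass reach. The weights fluctuate in sign, and $Z$ and $W$ emission is rarer
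than photon emission, so the required luminosity needs a separate study.

\section*{Table}

\begin{table}[h]
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|cccc||}
\hline
\multicolumn{2}{||c|}{channel}&$e^-u$&$e^-d$&$e^-\bar u$&$e^-\bar d$\\ \hline
\multicolumn{2}{||c|}{$r_\gamma$}&$-2/3$&$1/3$&$2/3$&$-1/3$\\ \hline\hline
scalar LQ&L&$S_1,\,S_3^0$&$S_3^{-1}$&$R_2^{-1/2}$&$\tilde R_2^{-1/2}$\\
&$r_Z$&$-1.28$&$1.57$&$-0.57$&$0.28$\\ \cline{2-6}
&R&$S_1$&$\tilde S_1$&$R_2^{-1/2}$&$R_2^{1/2}$\\
&$r_Z$&$-2/3$&$1/3$&$-1.51$&$1.84$\\ \hline\hline
vector LQ&L&$\tilde V_2^{-1/2}$&$V_2^{-1/2}$&$U_3^{-1}$&$U_1,\,U_3^0$\\
&$r_Z$&$0.57$&$-0.28$&$1.28$&$-1.57$\\ \cline{2-6}
&R&$V_2^{1/2}$&$V_2^{-1/2}$&$\tilde U_1$&$U_1$\\
&$r_Z$&$1.51$&$-1.84$&$2/3$&$-1/3$\\ \hline
\end{tabular}
\end{center}
\caption{Coupling ratios $r=g_q/g_e$ for $\sin^2\theta_W=0.23$. L and R denote
the electron chirality, and superscripts give $T_3$. A positive ratio means a
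physical zero at sufficiently large $\hat s$. The two shared entries are
separated by $r_W=-1$ (singlet) and $r_W=+1$ (triplet).}
\label{tab}
\end{table}

\end{document}
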